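\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\big\langle}
\newcommand{\ra}{\big\rangle}

\begin{document}

\title{Action principle and connection dynamics for Horndeski theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a first-order action of Holst type for every Horndeski theory.
Its connection equations are linear, homogeneous and algebraic in the torsion,
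and its torsion-free solutions are exactly those of the metric theory. The
Hamiltonian analysis, carried out on an arbitrary spacelike foliation, yields
an $SU(2)$ connection dynamics in the Jordan frame. The constraints are given
in closed form, and they obey the Dirac algebra wherever the Legendre map is
regular. Conversely, a covariant theory of a metric and one scalar has a
connection dynamics of this form in its own frame only if its field equations
are Horndeski's. The action principle known for theories of Brans-Dicke type
is thus extended to the largest possible class.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The accelerated expansion of the Universe has prompted a broad study of
alternatives to general relativity (GR), and the simplest of them add one
scalar field to the metric. In the scalar-tensor theories (STT) of Brans-Dicke
type \cite{BD}, which include $f(R)$ gravity, the scalar multiplies the
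curvature and has a quadratic kinetic term. Many current models also involve
derivative self-interactions and derivative couplings to the curvature. The
most general four-dimensional theory of this kind with second-order field
equations was found by Horndeski \cite{Horn}. Its Lagrangian can be written as
\cite{DGSZ,KYY}
\begin{equation}
\mathcal{L}_{\rm H}=G_2-G_3\,\sigma(H)+G_4\,{}^4\!R+G_{4X}\,\sigma(H,H)
+G_5\,G^{\mu\nu}H_{\mu\nu}-\tfrac16G_{5X}\,\sigma(H,H,H)\,.\label{horn}
\end{equation}
Here $H_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, the $G_n$ are arbitrary functions
of $\phi$ and $X=-\frac12(\nabla\phi)^2$, and
$\sigma(a_1,\dots,a_p)=\delta^{J_1\dots J_p}_{I_1\dots I_p}
(a_1)^{I_1}{}_{J_1}\cdots(a_p)^{I_p}{}_{J_p}$, with the Kronecker delta
normalized as a determinant. We write $S_{\rm H}$ for the action of
(\ref{horn}). STT is the case $G_2=w(\phi)X/\phi-V(\phi)$, $G_4=\phi/2$,
$G_3=G_5=0$.

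Loop quantum gravity starts from the $SU(2)$ connection dynamics of GR
\cite{AB,Thiemann}, which follows from the Holst action \cite{Holst}. Zhang
and Ma \cite{ZM} obtained a connection dynamics for STT by canonical
transformations. Zhou, Guo, Han and Ma \cite{ZGHM} then derived it in the
Jordan frame from a first-order action, an Einstein-frame action having been
given in \cite{CM}. Later work on this formalism, such as \cite{HMZ,BG}, has
to our knowledge remained within STT. There are two obstacles to treating
(\ref{horn}). The first is that making the connection independent changes the
theory, because the scalar becomes a source of torsion or nonmetricity
\cite{Barrientos,HV}. The metric theory has been recovered by a Lagrange
multiplier \cite{IKPP,Barrientos}. Actions without multipliers are known for
flat-space Galileons with $\phi$-dependent coefficients \cite{KOR} and for
theories quadratic in $H_{\mu\nu}$ \cite{AS}. The second obstacle is that the
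Hamiltonian form of (\ref{horn}) is known only in part. It has been obtained
in the unitary gauge $\phi=\phi(t)$ \cite{GLPV,Lin}, for theories quadratic in
$H_{\mu\nu}$ on an enlarged phase space with second-class constraints
\cite{LN}, and for scalar-Gauss-Bonnet gravity \cite{JB}. For a general
foliation, the terms of highest degree in the velocities were computed in
\cite{CHKT}, where the lack of a general proof of the constraint algebra was
pointed out. The boundary terms and junction conditions were found in
\cite{PS}, in a form that contains tangential derivatives of the velocities.

In this paper we overcome both obstacles for arbitrary $G_2,\dots,G_5$. We
give a first-order action whose connection equations force the torsion to
vanish wherever a certain algebraic determinant is nonzero. A variant with
multipliers, which vanish on every solution, needs no such condition. We then
derive the $SU(2)$ connection dynamics on an arbitrary spacelike foliation and
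prove that its constraints are first class. The system of \cite{ZM,ZGHM} is
recovered as a special case. Finally we show that the Horndeski class is the
largest one with a connection dynamics of this form, and that disformally
related higher-order theories are covered by a change of variables. Our main
tool is the Berezin integral of Mathai and Quillen \cite{MQ}. Differential
forms and Grassmann variables have been applied to Galileons before, in
\cite{EGZ,CKRS}.

Our conventions are as follows. The indices $\mu,\nu,\dots$ refer to spacetime
and $a,b,\dots$ to space, while $I,J,\dots$ are Lorentz indices and
$i,j,\dots$ are $SU(2)$ indices. We take $\eta_{IJ}={\rm diag}(-1,1,1,1)$ and
$\epsilon_{0123}=1$, omit wedge signs, and put $\vol=e^0e^1e^2e^3$. Subscripts
$\phi,s,X,Y,k$ denote partial derivatives, and $\simeq$ denotes equality up to
total derivatives. The $G_n$ are smooth for all real $X$. Functions given on a
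smaller domain can be extended from any compact part of it.

\section{Equations of motion}\label{sec:eom}

The independent fields are a nondegenerate cotetrad $e^I$, a Lorentz
connection $\omega^{IJ}$ with covariant derivative $D$ and curvature
$\Omega^{IJ}$, the scalar $\phi$, and an internal vector $v^I$. We set
\begin{equation}
T^I=De^I\,,\qquad \tau=d\phi-v_Ie^I\,,\qquad X=-\tfrac12v_Iv^I\,.
\end{equation}
The conditions $T^I=0$ and $\tau=0$ say that $\omega$ is the Levi-Civita
connection and that $v$ is the gradient of $\phi$.

To write the action, introduce Grassmann generators $\theta_I$ that also
anticommute with the $dx^\mu$. The parity of an expression is its form degree
plus its degree in $\theta$, and $a^{(p)}$ denotes the part of $a$ of degree
$p$ in $\theta$. The Berezin integral is defined by
$\langle a\,\theta_I\theta_J\theta_K\theta_L\rangle=\epsilon_{IJKL}\,a$ for a
form $a$, and it vanishes on lower degrees. We write $e=e^I\theta_I$,
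$v=v^I\theta_I$, $T=T^I\theta_I$, $\omega=\frac12\omega^{IJ}\theta_I\theta_J$
and $\Omega=\frac12\Omega^{IJ}\theta_I\theta_J$, and we define
\begin{equation}
\Phi=\phi+e\,,\qquad \cX=X-Dv-\Omega\,,\qquad
\cA=v+\omega\,,\qquad \cT=\tau+T\,.
\end{equation}
The first two of these are even and the last two are odd. A smooth function of
even elements is defined by its Taylor series in their nilpotent parts, which
terminates. Let
\begin{equation}
\cF(\phi,s,X)=\frac{s^4}{24}\,G_2+\frac{s^3}{6}\,\mathsf{I}G_3
+s^2\,\mathsf{I}G_4+s\,\mathsf{I}^2G_5\,,\qquad
\mathsf{I}G:=\int_0^XG(\phi,x)\,dx\,,
\end{equation}
and let
\begin{equation}
f=\cF_X\,,\qquad \Delta=\partial_s-\partial_\phi\,,\qquad W=\Delta f\,.
\end{equation}
All functions of $(\phi,s,X)$ are evaluated at $(\phi,e,\cX)$ after the
indicated derivatives have been taken. The action we propose is
\begin{equation}
S[e,\omega,\phi,v]=\int_ML\,,\qquad
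L=\la\cF+v\,\cT\,W\ra-\frac{1}{2\gamma}\,e_Ie_J\Omega^{IJ}\,,\label{action}
\end{equation}
where $\gamma\neq0$ is real. It contains only first derivatives of the fields,
and it does not involve the inverse tetrad.

We first evaluate $L$ at $\cT=0$. For elements $a_r=(a_r)^I{}_Je^J\theta_I$
one has
\begin{equation}
\la a_1\cdots a_p\,e^{4-p}\ra=(4-p)!\,\sigma(a_1,\dots,a_p)\,\vol\,.
\label{rule}
\end{equation}
Since $-\Omega=\frac14\Omega^{IJ}{}_{KL}(e^K\theta_I)(e^L\theta_J)$, this also
gives $-\langle\Omega e^2\rangle={}^4\!R\,\vol$ and
$\langle\Omega\,Dv\,e\rangle=G^{\mu\nu}H_{\mu\nu}\vol$ at $\cT=0$. The part of
$\cF$ of degree four is
\begin{equation}
\cF^{(4)}=\frac{e^4}{24}G_2-\frac{e^3}{6}G_3Dv
+e^2\Big(\frac12G_{4X}(Dv)^2-G_4\Omega\Big)
+e\Big(G_5\,\Omega\,Dv-\frac16G_{5X}(Dv)^3\Big)\,.
\end{equation}
The Holst term vanishes at $\cT=0$ by the Bianchi identity. Hence
\begin{equation}
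L\big|_{\cT=0}=\mathcal{L}_{\rm H}\,\vol\,.\label{onshell}
\end{equation}

The variations require a few identities. Let $\iota_I$ be the odd derivation
that annihilates forms and satisfies $\iota_I\theta_J=\eta_{IJ}$. Define the
odd derivation $Q=D+v^I\iota_I$ and the even derivation $\iota_e=e^I\iota_I$.
A contraction lowers the degree in $\theta$, so that
\begin{equation}
\langle Qa\rangle=d\langle a\rangle\,,\qquad \langle\iota_ea\rangle=0\,.
\label{stokes}
\end{equation}
We have $\iota_Ke=-e_K$, $\iota_KDv=-Dv_K$, $\iota_KT=T_K$,
$\iota_K\Omega=-\Omega^I{}_K\theta_I$ and
$\iota_K\delta\omega=\delta\omega^I{}_K\theta_I$. Together with the Bianchi
identities, these give
\begin{gather}
Q\Phi=\cT\,,\qquad Q\cX=0\,,\qquad Qv=Dv-2X\,,\label{id1}\\
\iota_ee=0\,,\qquad \iota_ev=d\phi-\tau\,,\qquad \iota_e\cX=Q\cT\,,
\label{id2}\\
\delta\cX=-Q\alpha\,,\qquad \delta\cT=Q\,\delta\Phi-\iota_e\alpha\,,
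\qquad \alpha:=\delta\cA\,.\label{id3}
\end{gather}
The relation $Q\cX=0$ is the basic identity of \cite{MQ}. For any function
$g(\phi,s,X)$, the chain rule and (\ref{id1}) yield
\begin{equation}
Qg=g_s\,\cT-(\Delta g)\,d\phi\,.\label{chain}
\end{equation}

Now vary $\omega$ and $v$. By (\ref{stokes}), (\ref{id3}) and (\ref{chain}),
\begin{align}
\delta\la\cF\ra&=-\la f\,Q\alpha\ra\simeq\la(f_s\cT-W\,d\phi)\,\alpha\ra\,,
\label{var1}\\
\delta\la v\cT W\ra&=\la\delta v\,\cT W-v(\iota_e\alpha)W
-v\cT W_X\,Q\alpha\ra\,.\label{var2}
\end{align}
For the second term of (\ref{var2}) we expand
$\langle\iota_e(v\alpha W)\rangle=0$ with the help of (\ref{id2}). We
integrate the third term by parts, using (\ref{chain}) and the fact that
$\cT^2=0$ because $\cT$ is odd. The results are
\begin{align}
-\la v(\iota_e\alpha)W\ra&=\la W(d\phi-\tau)\,\alpha
+vW_X(Q\cT)\,\alpha\ra\,,\\
-\la v\cT W_X\,Q\alpha\ra&\simeq
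\la\big((Qv)W_X+v\,d\phi\,\Delta W_X\big)\cT\alpha-vW_X(Q\cT)\,\alpha\ra\,.
\end{align}
Two cancellations occur in the sum. The term $W\,d\phi$ of (\ref{var1}), which
would be a source of torsion, drops out. So do the terms with $Q\cT$, which
would make the equations differential in the torsion. Including the Holst
term, we are left with
\begin{equation}
\delta L\simeq\la U\cT\alpha-W(\tau\alpha+\cT\delta v)\ra
+\frac1\gamma\,T_Ie_J\,\delta\omega^{IJ}\,,\qquad
U:=f_s+(Qv)W_X+v\,d\phi\,\Delta W_X\,.\label{varA}
\end{equation}
Put $\cM^{(p)}=U^{(p)}-(p-1)W^{(p)}$, and let $\star$ be the internal Hodge
dual on expressions of degree two in $\theta$, so that $\star^2=-1$. The
equations of motion of $\omega$ and $v$ are then
\begin{equation}
\cM^{(1)}T+\frac1\gamma\star(eT)+\cM^{(2)}\tau=0\,,\qquad
\cM^{(2)}T+\cM^{(3)}\tau=0\,.\label{conn}
\end{equation}
These are $28$ homogeneous linear equations for the $28$ components of $\cT$.
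Their coefficients depend on the values of $\phi$, $v$, $d\phi$, $Dv$ and
$\Omega$ at the same point. We call a configuration \emph{regular} if the
determinant of this system is nonzero on a dense subset of $M$. A regular
solution therefore has $\cT=0$. The torsion is eliminated in the same way in
first-order Lovelock gravity \cite{TrZ}.

Next we vary $e$ and $\phi$ at a configuration with $\cT=0$. There $\cA$ is a
function of $(e,\phi)$ and their derivatives, and $\delta S/\delta\cA=0$ by
(\ref{varA}). Differentiating (\ref{onshell}) with the chain rule gives
\begin{equation}
\frac{\delta S}{\delta e^I}\bigg|_{\cT=0}=\frac{\delta S_{\rm H}}{\delta e^I}\,,
\qquad
\frac{\delta S}{\delta\phi}\bigg|_{\cT=0}=\frac{\delta S_{\rm H}}{\delta\phi}\,.
\label{varPhi}
\end{equation}
The remaining equations are thus exactly the Horndeski equations.

Regularity can be tested explicitly. At a point where $v$, $d\phi$, $Dv$ and
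$\Omega$ vanish,
\begin{equation}
\cM^{(1)}=a_0e\,,\quad \cM^{(2)}=a_1e^2\,,\quad \cM^{(3)}=-\tfrac16a_2e^3\,,
\qquad (a_0,a_1,a_2)=(2G_4,\;G_{4\phi},\;G_{2X}-2G_{3\phi})\,.\label{weak}
\end{equation}
The map $T\mapsto eT$ is bijective in four dimensions, and the first equation
of (\ref{conn}) gives
$eT=-a_1(a_0-\gamma^{-1}\star)e^2\tau/(a_0^2+\gamma^{-2})$. We insert this in
the second equation and use $e\star(e^2)=0$. The determinant is then seen to
be nonzero precisely when
\begin{equation}
a_2+\frac{6a_0a_1^2}{a_0^2+\gamma^{-2}}\neq0\,.\label{reg}
\end{equation}
By continuity, it is then nonzero for all nearby values of the fields. For STT
one has $W_X=0$, and (\ref{weak}) holds for all field values. Condition
(\ref{reg}) becomes $2w+3\phi^2/(\phi^2+\gamma^{-2})\neq0$. For $\phi>0$ it is
satisfied whenever $w\geq0$ or $w\leq-3/2$, which covers both metric and
Palatini $f(R)$ gravity. In STT the term $\langle v\cT W\rangle$ contains
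$-\frac12\langle vTe^2\rangle$, a coupling of $v$ to the trace of the torsion.
It plays the role of the compensating terms in the action of \cite{ZGHM}.

The regularity condition can be removed altogether. With a two-form
$\lambda_I$ and a three-form $\lambda$, let
\begin{equation}
S_\lambda=S+\int_M\big(\lambda_IT^I+\lambda\tau\big)\,.\label{actionl}
\end{equation}
The multipliers impose $\cT=0$. Then $S$ does not contribute to the equations
of $\omega$ and $v$, which reduce to $\lambda_Ie_J-\lambda_Je_I=0$ and
$\lambda e^I=0$. Hence $\lambda_I=0$ and $\lambda=0$, in contrast with the
multiplier of \cite{Barrientos}, which has to absorb the source of torsion. We
have proved the following.

\emph{For arbitrary $G_2,\dots,G_5$, the solutions of (\ref{action}) with
$\cT=0$ are exactly the solutions of the metric Horndeski theory, and every
regular solution has $\cT=0$. The solutions of (\ref{actionl}) are exactly the
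Horndeski solutions, with vanishing multipliers.}

\section{Hamiltonian analysis}\label{sec:ham}

Let $M=\mathbb{R}\times\Sigma$ be foliated by spacelike slices of constant
$t$, with no condition on the gradient of $\phi$. We use the time gauge
\begin{equation}
e^0=N\,dt\,,\qquad e^i=e^i_a\,(dx^a+N^adt)\,,
\end{equation}
and write $q_{ab}=e^i_ae^i_b$ and $\tE^a_i=\sqrt q\,e^a_i$. Let
$m=\partial_t-N^a\partial_a$. We denote the interior product with $m$ by $i_m$
and the Lie derivative along $m$ by a prime. Then $L=dt\;i_mL$, where only the
pullback of $i_mL$ to the slices matters. From now on all forms are pulled
back to the slices after $i_m$ or a prime has been applied.

The pullback of $\cT=0$ consists of fifteen conditions without time
derivatives. They are solved by
\begin{equation}
v_i=e^a_i\partial_a\phi\,,\qquad \omega^{ij}=-\epsilon^{ij}{}_k\Gamma^k\,,
\qquad \omega^{0i}=K^i{}_je^j\,,\quad K_{ij}=K_{ji}\,,\label{spatial}
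\end{equation}
where $\Gamma^i$ is the spin connection of the triad. The components $K_{ab}$,
$u:=v_0$ and $\omega_m:=i_m\omega$ remain free. We insert (\ref{spatial}) into
the action. For $S_\lambda$ this is an elimination of auxiliary fields, since
$i_m\lambda_I$ and $i_m\lambda$ are the multipliers of exactly these
conditions. For $S$ the conditions hold on every regular solution, and we
shall check below that inserting them produces no spurious solutions.

By (\ref{varA}), the variation of $S$ with respect to $\omega_m$ involves only
the pullback of $\cT$. Once (\ref{spatial}) holds, $S$ is therefore
independent of $\omega_m$, and we may evaluate it at $\omega_m=0$. Cartan's
formula then gives
\begin{equation}
i_me=N\theta_0\,,\qquad i_m\cX=-\cA'\,,\qquad i_m\cT=\Phi'-Q(N\theta_0)\,.
\end{equation}
After one integration by parts we obtain
\begin{equation}
i_m\la\cF+v\cT W\ra\simeq N\la\cE\,\theta_0\ra-\la f\cA'+vW\Phi'\ra\,,\qquad
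\cE:=\cF_s+(Qv)W+v\,d\phi\,\Delta W\,.\label{L1}
\end{equation}
In the Holst term, the part proportional to $N$ vanishes because
$\Omega^I{}_Je^J=DT^I=0$ on the slice. What remains is
\begin{equation}
-\frac1{2\gamma}\,i_m\big(e_Ie_J\Omega^{IJ}\big)
=\frac1\gamma\,\tE^a_i\,(\Gamma^i_a)'\,d^3x\,.\label{holst}
\end{equation}
This is a total derivative. Indeed $e_Ie_J\Omega^{IJ}=T_IT^I-d(e_IT^I)$, and
$T_IT^I=0$ because each $T^I$ is proportional to $dt$.

To reduce (\ref{L1}) we separate the generator $\theta_0$. Let $\bar D$ and
$\bR=\frac12R^{ij}\theta_i\theta_j$ be the covariant derivative and the
curvature of $\Gamma$, and put
\begin{gather}
\bar v=v^i\theta_i\,,\qquad \bar Q=\bar D+v^i\iota_i\,,\qquad
Y=-\tfrac12v_iv^i\,,\qquad \cY=Y-\bar D\bar v-\bR\,,\nonumber\\
\bK=K^i{}_je^j\theta_i\,,\qquad \cK=u+\bK\,.
\end{gather}
With $K^i=K^i{}_je^j$, we have $Dv^i=\bar Dv^i-uK^i$, $Dv^0=-du+K^iv_i$,
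$\Omega^{ij}=R^{ij}+K^iK^j$ and $\Omega^{0i}=\bar DK^i$. These relations
combine into
\begin{equation}
\cA=\bar\cA-\cK\theta_0\,,\qquad
\cX=\cY+\tfrac12\cK^2+(\bar Q\cK)\,\theta_0\,,\label{gc}
\end{equation}
where $\bar\cA$ does not contain $\theta_0$. Every function of
$(\phi,e,\cX)$ thus splits as $g=\bar g+\bar g_X(\bar Q\cK)\theta_0$, where
$\bar g=g(\phi,e,\cY+\frac12\cK^2)$.

For $a$ free of $\theta_0$ we write $[a]=\langle a\theta_0\rangle$. This is
the Berezin integral of the slice, and it is evaluated by
\begin{equation}
[a_1\cdots a_p\,e^{3-p}]=(3-p)!\,\sigma(a_1,\dots,a_p)\sqrt q\,d^3x\,,\qquad
[\bR\,a]=G^{ab}a_{ab}\sqrt q\,d^3x\,,\label{rule3}
\end{equation}
where $G^{ab}$ is the Einstein tensor of $q_{ab}$. The identities
(\ref{stokes})--(\ref{id3}) hold on the slice for the barred objects, with
zero torsion. With $\beta:=\bar\cA'$ they give
\begin{equation}
\bar Q\Phi=0\,,\qquad \bar Q\cY=0\,,\qquad \cY'=-\bar Q\beta\,,\qquad
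\iota_e\beta=\bar Q\Phi'\,,\qquad \iota_e\bar v=d\phi\,.\label{id4}
\end{equation}
Moreover $\iota_e$ annihilates $e$, $\cY$, $\cK$, $\bar D\bar v$ and
$\bar v\,d\phi$. Inserting (\ref{gc}) in the last term of (\ref{L1}), we find
\begin{equation}
-\la f\cA'+vW\Phi'\ra=\big[\bar f\cK'+\bar f_X(\bar Q\cK)\beta
+\big(u\bar W-\bar v\,\bar W_X\bar Q\cK\big)\Phi'\big]\,.\label{L2}
\end{equation}

This expression still contains time and space derivatives of $\cK$. To remove
them, define
\begin{equation}
B(\phi,s,Y,k)=\int_0^kf\big(\phi,s,Y+\tfrac12x^2\big)\,dx\,,\qquad
Z=\Delta B_Y\,,
\end{equation}
both evaluated at $(\phi,e,\cY,\cK)$. Then $B_k=\bar f$, $B_{Yk}=\bar f_X$ and
$Z_k=\bar W_X$. Expanding $[B]$ with (\ref{rule3}) gives the boundary term of
\cite{PS}, and the construction parallels that of Lovelock gravity
\cite{Myers,TZ}. The chain rule and (\ref{id4}) give
\begin{equation}
\bar f\cK'=B'-B_\phi\phi'-B_se'+B_Y\bar Q\beta\,,\qquad
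\bar QB_Y=\bar f_X\bar Q\cK-Z\,d\phi\,.
\end{equation}
We drop $[B]'$ and integrate $[B_Y\bar Q\beta]$ by parts, to get
\begin{equation}
\big[\bar f\cK'+\bar f_X(\bar Q\cK)\beta\big]\simeq
\big[-B_\phi\phi'-B_se'+Z\,d\phi\,\beta\big]\,.\label{L3}
\end{equation}
The identity $[\iota_e(\bar v\beta Z)]=0$ converts the last term:
\begin{equation}
[Z\,d\phi\,\beta]=-[\bar vZ\,\bar Q\Phi']\simeq-[\bar Q(\bar vZ)\,\Phi']
=\big[\big(\bar v\,\bar W_X\bar Q\cK-\cO Z\big)\Phi'\big]\,,\label{L4}
\end{equation}
where we have introduced the operator
\begin{equation}
\cO:=\bar D\bar v-2Y+\bar v\,d\phi\,\Delta\,.
\end{equation}
The term $\bar v\,\bar W_X\bar Q\cK$ cancels the one in (\ref{L2}), so no
derivative of $\cK$ survives. The part of $Qv$ free of $\theta_0$ is
$\bar D\bar v-2Y-u\cK$. Therefore (\ref{L1}) becomes
\begin{equation}
i_m\la\cF+v\cT W\ra\simeq\big[J\Phi'-B_\phi\phi'-B_se'\big]
+N\big[\bar\cF_s+\cO\bar W-u\cK\bar W\big]\,,\qquad J:=u\bar W-\cO Z\,.
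\label{L5}
\end{equation}

Both brackets in (\ref{L5}) are generated by a single function $\ell$, defined
by
\begin{equation}
\ell\,d^3x:=\Big[\bar\cF_s-uB_\phi-\bK B_s
+\cO\Delta\big(B_k-\cK B_Y\big)\Big]\,.\label{ell}
\end{equation}
It depends algebraically on $K_{ab}$ and $u$, and it is at most cubic in
$K_{ab}$. Its other arguments are $q_{ab}$, the curvature of $q_{ab}$, $\phi$,
$D_a\phi$ and $D_aD_b\phi$, where $D_a$ is the covariant derivative of
$q_{ab}$. Let us vary $\cK$. We have
$\delta\bar\cF_s=\bar f_s\cK\,\delta\cK$,
$\delta B_\phi=\bar f_\phi\,\delta\cK$, $\delta B_s=\bar f_s\,\delta\cK$ and
$\delta(B_k-\cK B_Y)=-B_Y\,\delta\cK$. Since
$\bar f_s\cK-u\bar f_\phi-\bK\bar f_s=u\bar W$, it follows that
\begin{equation}
\delta\ell\,d^3x=\big[J\,\delta\cK-B_\phi\,\delta u-B_s\,\delta\bK\big]\,.
\label{dell}
\end{equation}
Subtracting (\ref{dell}) with $\delta\cK=\cK$ from (\ref{ell}) gives the
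second bracket of (\ref{L5}).

For the first bracket, write $(e^i)'=b^i{}_je^j$. The antisymmetric part of
$b_{ij}$ contributes to $e'$ a term in the image of $\iota_e$. This term drops
out, because $\iota_e(J-B_s)=0$. The symmetric part is
$\frac12e^a_ie^b_jq'_{ab}$. The first bracket is thus (\ref{dell}) with
$\delta K_{ab}=\frac12q'_{ab}$ and $\delta u=\phi'$. Adding (\ref{holst}), we
arrive at
\begin{equation}
S\simeq\int dt\,d^3x\,\Big(p^{ab}q'_{ab}+\pi\phi'
+\frac1\gamma\tE^a_i(\Gamma^i_a)'
-N\big(2p^{ab}K_{ab}+\pi u-\ell\big)\Big)\,,\label{L6}
\end{equation}
with
\begin{equation}
2p^{ab}=\frac{\partial\ell}{\partial K_{ab}}\,,\qquad
\pi=\frac{\partial\ell}{\partial u}\,.\label{legendre}
\end{equation}

The extra term in $S_\lambda$ contributes
$\lambda_I\,i_mT^I-\lambda\,i_m\tau$, where, with $\omega_m$ restored,
\begin{equation}
i_mT^0=(\omega_m)^0{}_ie^i-dN\,,\qquad
i_mT^i=(e^i)'+(\omega_m)^i{}_je^j-NK^i\,,\qquad i_m\tau=\phi'-Nu\,.
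\label{imT}
\end{equation}
The fields $\omega_m$ occur nowhere else. They form auxiliary pairs with
$\lambda_0$ and with the antisymmetric part of $\lambda_i$, and these pairs
can be eliminated. What is left is
$\mu^{ab}(q'_{ab}-2NK_{ab})+\mu(\phi'-Nu)$, with free $\mu^{ab}$ and $\mu$.
This merely shifts $p^{ab}$ by $\mu^{ab}$ and $\pi$ by $\mu$. Hence
$S_\lambda$ also reduces to (\ref{L6}), now with $p^{ab}$, $\pi$, $K_{ab}$ and
$u$ all independent, and (\ref{legendre}) is the equation of motion of
$(K_{ab},u)$.

By (\ref{imT}), the full condition $\cT=0$ requires $K_{ab}=q'_{ab}/2N$ and
$u=\phi'/N$. Equations (\ref{onshell}) and (\ref{L6}) then give the ADM form
of the Horndeski action on an arbitrary spacelike foliation:
\begin{equation}
S_{\rm H}\simeq\int dt\,d^3x\;N\,\ell\,\Big|_{K_{ab}=q'_{ab}/2N,\;u=\phi'/N}\,.
\label{adm}
\end{equation}
We call the Legendre map (\ref{legendre}) regular if the $7\times7$ Hessian of
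$\ell$ in $(K_{ab},u)$ is invertible. In that case $(p^{ab},\pi)$ can locally
replace $(K_{ab},u)$, and (\ref{L6}) is the Hamiltonian action of
(\ref{adm}). Its solutions are the Horndeski solutions. This is the promised
check on the insertion of (\ref{spatial}) into $S$.

We now introduce the connection. Define $P_{ab}$ and $A^i_a$ by
\begin{equation}
2p^{ab}=\sqrt q\,\big(P^{ab}-Pq^{ab}\big)\,,\qquad
A^i_a=\Gamma^i_a+\gamma P^i_a\,,\label{A}
\end{equation}
where $P=q^{ab}P_{ab}$ and $P^i_a=P_{ab}e^{bi}$. Since
$(\tE^a_i)'=\sqrt q\,(b^j{}_je^a_i-b^j{}_ie^a_j)$, we have
$p^{ab}q'_{ab}=-P^i_a(\tE^a_i)'\simeq\tE^a_i(P^i_a)'$. Together with the Holst
contribution this makes $\gamma^{-1}\tE^a_i(A^i_a)'$. We let $A^i_a$ be
unrestricted and impose the symmetry of $P_{ab}$ by a multiplier $\Lambda^i$.
Writing out the Lie derivatives, we obtain
\begin{equation}
S_{\rm can}=\int dt\,d^3x\,\Big(\frac1\gamma\tE^a_i\,\partial_tA^i_a
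+\pi\,\partial_t\phi-\Lambda^i\cG_i-N^a\cC_a-N\cC\Big)\,.\label{can}
\end{equation}
The nonvanishing Poisson brackets are
\begin{equation}
\{A^i_a(x),\tE^b_j(y)\}=\gamma\,\delta^b_a\delta^i_j\,\delta^3(x-y)\,,\qquad
\{\phi(x),\pi(y)\}=\delta^3(x-y)\,.
\end{equation}
With $F^i_{ab}$ the curvature of $A^i_a$, the Gauss, vector and scalar
constraints are
\begin{align}
\cG_i&=\partial_a\tE^a_i+\epsilon_{ij}{}^kA^j_a\tE^a_k
=\gamma\,\epsilon_{ij}{}^kP^j_a\tE^a_k\,,\\
\cC_a&=\gamma^{-1}F^i_{ab}\tE^b_i+\pi\,\partial_a\phi\,,\\
\cC&=\sqrt q\,\big(P^{ab}-Pq^{ab}\big)K_{ab}+\pi u-\ell\,.\label{C}
\end{align}
The auxiliary variables $K_{ab}$ and $u$ obey the pointwise equations
$\partial\cC/\partial K_{ab}=\partial\cC/\partial u=0$. When the Legendre map
is regular, these determine them locally as functions on the phase space.

Let us compute the constraint algebra in the regular case. The constraint
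$\cG_i$ generates $SU(2)$ rotations. Up to rotations, $\cC_a$ generates
spatial diffeomorphisms, under which $\cC$ is a scalar density. Only the
bracket of two scalar constraints needs an argument. On the surface $\cG_i=0$
the kinetic term of (\ref{can}) equals
$p^{ab}\partial_tq_{ab}+\pi\partial_t\phi$ up to total derivatives. We may
therefore work with the canonical variables $(q_{ab},p^{ab},\phi,\pi)$, in
which $\cC_a$ becomes $\cH_a=-2q_{ac}D_bp^{bc}+\pi\partial_a\phi$. As in GR
\cite{Teitelboim,LW}, we use the contracted Bianchi identity.

Take any regular point of the phase space, not necessarily on the constraint
surface, and take $N>0$ and $N^a=0$. Choose $q_{ab}(t)$ and $\phi(t)$ whose
first two time derivatives at $t=0$ are those prescribed by the Hamiltonian
$\cC[N]=\int d^3x\,N\cC$. By (\ref{adm}), this spacetime satisfies
$\delta S_{\rm H}/\delta q_{ab}=\delta S_{\rm H}/\delta\phi=0$ at $t=0$. It
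also satisfies $\delta S_{\rm H}/\delta N=-\cC$ and
$\delta S_{\rm H}/\delta N^a=-\cH_a$ for all small $t$. Let
$\Theta^{\mu\nu}=(2/\sqrt{-g})\,\delta S_{\rm H}/\delta g_{\mu\nu}$. Then
\begin{equation}
\sqrt q\,N^2\Theta^{tt}=\cC\,,\qquad
\sqrt q\,N\Theta^{ta}=-q^{ab}\cH_b\,,\qquad \Theta^{ab}\big|_{t=0}=0\,.
\end{equation}
Diffeomorphism invariance makes $\nabla_\mu\Theta^{\mu\nu}$ proportional to
$\delta S_{\rm H}/\delta\phi$, so it vanishes at $t=0$. Its component normal
to the slice reads
\begin{equation}
\partial_t\cC=\partial_a\big(Nq^{ab}\cH_b\big)+q^{ab}\cH_b\,\partial_aN\,.
\end{equation}
By construction, the left side is $\{\cC,\cC[N]\}$. Both sides are linear in
$N$, so the condition $N>0$ can be dropped. Smearing once more, we get, up to
terms proportional to $\cG_i$,
\begin{equation}
\{\cC[N_1],\cC[N_2]\}=\int d^3x\;q^{ab}
\big(N_1\partial_aN_2-N_2\partial_aN_1\big)\,\cC_b\,.\label{dirac}
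\end{equation}
There are thus seven first-class constraints on ten canonical pairs, which
leaves three degrees of freedom per point. We have proved the following.

\emph{For arbitrary $G_2,\dots,G_5$ and any spacelike foliation, the action
(\ref{actionl}) reduces to the connection dynamics (\ref{can})--(\ref{C}),
with $\ell$ given by (\ref{ell}). Wherever the Legendre map is regular, the
action (\ref{action}) reduces to the same system, and the constraints are
first class with the bracket (\ref{dirac}).}

Formula (\ref{ell}) is expanded by Taylor's theorem and (\ref{rule3}), noting
that $\bar D\bar v$ has components $D_aD_b\phi$ and that $\bar v\,d\phi$ has
components $-D_a\phi D_b\phi$. We use this to compare with earlier results.
Let $h_n(\phi,Y,u)=\int_0^uG_n(\phi,Y+\frac12x^2)\,dx$, and let $R$ be the
scalar curvature of $q_{ab}$. In the unitary gauge $\cO=0$, and
\begin{align}
\ell/\sqrt q={}&G_2-uh_{3\phi}+(uG_3-h_3-2uG_{4\phi})\,\sigma(K)
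+\big(G_4-\tfrac12uh_{5\phi}\big)R\nonumber\\
&+(2XG_{4X}-G_4-XG_{5\phi})\,\sigma(K,K)+(h_5-uG_5)\,G^{ab}K_{ab}
+\tfrac16u^3G_{5X}\,\sigma(K,K,K)\,,
\end{align}
which is the known expression \cite{GLPV}. On a general foliation, the terms
of highest degree in $K_{ab}$ that come from $G_4$ and from $G_5$ are,
respectively,
\begin{equation}
(2XG_{4X}-G_4)\,\sigma(K,K)+G_{4X}\,\sigma(D\phi D\phi,K,K)\,,\qquad
\tfrac13uXG_{5X}\,\sigma(K,K,K)\,.
\end{equation}
They agree with \cite{CHKT}, where the kinetic variable is $-2X$.

When $G_5=0$ and $G_4=G_4(\phi)\neq0$, with $G_2$ and $G_3$ arbitrary,
(\ref{ell}) gives
\begin{align}
\ell/\sqrt q&=G_4\big(R-\sigma(K,K)\big)-2D^2G_4+\Xi^{ab}K_{ab}+\ell_0\,,\\
\Xi^{ab}&=(uG_3-h_3-2uG_{4\phi})\,q^{ab}-h_{3Y}D^a\phi D^b\phi\,,\\
\ell_0&=G_2-uh_{3\phi}-uh_{3Y}D^2\phi+D^a\phi\,D_a(G_3-uh_{3Y})\,,
\end{align}
where $u$ is held fixed in the last derivative. The equation for $K_{ab}$ is
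linear. Eliminating $K_{ab}$, and writing $\Pi^{ab}=P^{(ab)}-Pq^{ab}-\Xi^{ab}$
with trace $\Pi$, we find
\begin{equation}
\cC=\sqrt q\,\Big(\frac{\Pi^{ab}\Pi_{ab}-\frac12\Pi^2}{4G_4}-G_4R+2D^2G_4
-\ell_0\Big)+\pi u\,.\label{Ckgb}
\end{equation}
For STT one has $\Xi^{ab}=-uq^{ab}$ and $P_{ab}=\phi K_{ab}+\frac12uq_{ab}$.
With $\kappa=(2w+3)/2\phi$, (\ref{Ckgb}) becomes
\begin{equation}
\cC=\sqrt q\,\Big(\frac{P^{ab}P_{ab}-P^2}{2\phi}-\frac\phi2R+D^2\phi
+\frac{w}{2\phi}(D\phi)^2+V-\frac\kappa2u^2\Big)
+u\Big(\pi+\frac1\phi\tE^a_iP^i_a\Big)\,.
\end{equation}
For $\kappa\neq0$, eliminating $u$ gives the scalar constraint of
\cite{ZM,ZGHM}, divided by $\sqrt q$ because the lapse is densitized there.
For $\kappa=0$, $u$ is the multiplier of their conformal constraint. Both
sectors are thus contained in (\ref{C}).

It is natural to ask whether a larger class of theories can be treated in the
same way. Consider a local, diffeomorphism-invariant action of finite order
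for $(g_{\mu\nu},\phi)$. Suppose that on every local spacelike foliation it is
obtained from (\ref{can})--(\ref{C}) by eliminating $A^i_a$, $\Lambda^i$,
$\pi$, $K_{ab}$ and $u$, with $\tE^a_i$ the densitized triad of $g_{\mu\nu}$.
We allow $\ell$ to be any function of $q_{ab}$, $\phi$, $K_{ab}$, $u$ and
finitely many of their spatial derivatives. The action then has the form
(\ref{adm}), so its field equations contain at most two time derivatives.

Let $r$ be the highest order of the derivatives on which the field equations
depend. Their linearization about any configuration has a symbol of order $r$,
which is a homogeneous polynomial in a covector $\xi$. The value of this
symbol at $\xi=dt$ is the coefficient of $\partial_t^r$. If $r\geq3$, the
symbol vanishes for every timelike $\xi$, and hence identically. This
contradicts the choice of $r$, so $r\leq2$. Horndeski's theorem
\cite{Horn,KYY} states that, in four dimensions, the second-order
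Euler-Lagrange equations of a covariant metric-scalar action are those of
(\ref{horn}) for some $G_2,\dots,G_5$. Combining this with our construction
gives the following.

\emph{A covariant theory of a metric and one scalar has a connection dynamics
of the form (\ref{can})--(\ref{C}), in its own frame and on every spacelike
foliation, if and only if its field equations are those of a Horndeski
theory.}

Higher-order theories can nevertheless be reached through a change of frame.
Let $\hat S[\hat g,\phi]=S_{\rm H}[g,\phi]$, where
$g_{\mu\nu}=c_1\hat g_{\mu\nu}+c_2\,\partial_\mu\phi\,\partial_\nu\phi$ and
$c_1$, $c_2$ are functions of $(\phi,\hat X)$. Assume that $c_1>0$, that
$c_3:=c_1-2c_2\hat X>0$, and that $\hat X\mapsto X=\hat X/c_3$ is a
diffeomorphism onto its image. The theories obtained in this way include the
quadratic degenerate higher-order theories of class Ia, wherever their map to
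the Horndeski frame is regular \cite{BLN,CKT}. In (\ref{action}) or
(\ref{actionl}), substitute
\begin{equation}
e^I=\sqrt{c_1}\,\hat e^I+\frac{c_2}{\sqrt{c_1}+\sqrt{c_3}}\,
\hat v^I\hat v_J\hat e^J\,,\qquad v^I=\frac{\hat v^I}{\sqrt{c_3}}\,,\qquad
\hat X=-\tfrac12\hat v_I\hat v^I\,.
\end{equation}
This change of variables is invertible and contains no derivatives. It
satisfies $v_Ie^I=\hat v_I\hat e^I$ and
$e_I\otimes e^I=c_1\,\hat e_I\otimes\hat e^I
+c_2\,(\hat v_I\hat e^I)\otimes(\hat v_J\hat e^J)$, so at $\tau=0$ it is the
given disformal transformation. The result is a first-order action for
$\hat S$. On slices that are spacelike for $g_{\mu\nu}$, its connection
dynamics is (\ref{can})--(\ref{C}), with $\tE^a_i$ the densitized triad of
$g_{\mu\nu}$.

\section{Concluding remarks}\label{sec:concl}

The action principle of \cite{ZGHM} applies to theories whose scalar has a
quadratic kinetic term and no derivative coupling to the curvature. We have
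extended it to all Horndeski theories, including the quintic term. The new
ingredient is the term $\langle v\cT W\rangle$ in (\ref{action}). It cancels
the source of torsion and makes the connection equations algebraic in $\cT$.
The same formalism gives the ADM Lagrangian (\ref{ell}) on an arbitrary
spacelike foliation, with no derivatives of the lapse or of the velocities.
From it we obtained an $SU(2)$ connection dynamics with first-class
constraints. The phase space and the Gauss and vector constraints are those of
GR with a scalar field, and the four functions $G_n$ enter only the scalar
constraint. No larger class of covariant metric-scalar theories has this
structure in its own frame.

Some limitations should be noted. The action (\ref{action}) may have further
solutions with $\cT\neq0$ where the determinant of (\ref{conn}) vanishes. They
are absent for (\ref{actionl}), and we have not classified them. The
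elimination of $K_{ab}$ and $u$ from (\ref{C}) is in general implicit and may
have several branches, as already happens for a general $G_2(\phi,X)$. Where
the Legendre map is singular, (\ref{can}) still follows from (\ref{actionl}),
but further constraints can arise, and we have identified them only for STT.
Finally, our results are classical. Since the canonical variables are those of
\cite{ZM}, the kinematical Hilbert space of loop quantum STT can be used for
every Horndeski theory. Constructing an operator for (\ref{C}), and a spinfoam
model based on (\ref{action}), are open problems.

\end{document}
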